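\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[Embedded CMC hypersurfaces without period integrals]
{Embedded constant mean curvature hypersurfaces of spheres without period integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix integers $m,n\ge2$. Perdomo proved that each $H$ strictly between
$\cot\frac{\pi}{m}$ and $b_{m,n}=\frac{(m^2-2)\sqrt{n-1}}{n\sqrt{m^2-1}}$ is the
mean curvature of a compact, embedded, non isoparametric hypersurface of
$S^{n+1}$ invariant under $O(n)\times Z_m$. We give a short, self-contained proof
in which no integral appears. The hypersurface is sought as a graph around a great
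circle, and it closes up when the first zero of a solution of a linear equation
falls at $\pi/m$. The two bounds are read off from two explicit graphs, a Clifford
hypersurface and a round sphere, and the thin necks are controlled by touching them
with a parabola. The argument also proves the extension of the theorem to higher
order mean curvatures, due to Wei and Wen.
\end{abstract}

\maketitle

\section{Introduction}

An $O(n)$-invariant hypersurface of $S^{n+1}$ is determined by a profile curve, and
it has constant mean curvature (CMC) when this curve solves an ordinary
differential equation. The equation goes back to Otsuki \cite{O} in the minimal
case, and to Hsiang \cite{H} and do Carmo and Dajczer \cite{DD} in general. Embedded
examples were obtained by Ripoll \cite{R} for $n=2$ and by Brito and Leite \cite{BL}
for small $H$. The main theorem of Perdomo \cite{P} provides a compact, embedded,
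non isoparametric example with $O(n)\times Z_m$ symmetry whenever $H$ lies strictly
between
\[
\cot\frac{\pi}{m}\qquad\text{and}\qquad
b_{m,n}=\frac{(m^2-2)\sqrt{n-1}}{n\sqrt{m^2-1}} .
\]
Either number may be the larger one. For $n=2$, Andrews and Li \cite{AL} showed that
these examples and the Clifford tori are all the embedded CMC tori. Our aim is a
simpler proof of Perdomo's theorem, for all $m,n\ge 2$ and both orders of the
bounds. It is stated below as Theorem \ref{main}.

The proof in \cite{P} solves the equation by quadrature, writes the angle swept by
one period of the profile curve as an improper integral between two roots of a
polynomial, and finds two limits of this integral. In one limit the roots collide,
which calls for an asymptotic lemma and a sizeable computation of constants. In the
other a neck pinches off, and one has to know that it contributes nothing in the
limit. The later treatments of Cheng, Li and Wei \cite{CLW}, Wei and Wen \cite{WW}
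and Zhang \cite{Z} also work with a period integral.

We keep Perdomo's plan of applying the intermediate value theorem to a family that
joins a Clifford hypersurface to a round sphere, but we do not solve the equation.
Three things take the place of the integral. First, in Mercator coordinates the
profile is the graph of a function $f$ of the angle, so embeddedness is automatic.
Second, we locate the first turning point of $f$ as the first zero of a normalized
solution of the linear equation satisfied by $f'$. This makes sense when $f$ is
constant, so no limit has to be computed at the Clifford hypersurface. Third, the
limit at the sphere follows from the second derivative test, which shows that $f$
cannot stay small for long (Lemma \ref{neck}).

The tools are standard; what we contribute is their use to remove the period
integral. The conserved quantity in Lemma \ref{global} is classical and is used in
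\cite{P,Z}. Shooting followed by reflection is a common way to close profile curves;
see for instance \cite{CS,HW}. The frequency $\omega$ in \eqref{omega} appears in
equivalent form in \cite{WW,Z}, as the outcome of a limit of the period integral.
The condition $\omega=m$ is a degeneracy of the Jacobi operator, of the kind used by
Al\'{\i}as and Piccione \cite{AP} to obtain local bifurcation.

\section{Preliminaries}

We regard $S^{n+1}$ as the unit sphere of $\R^n\times\C$, with $n\ge2$. The
principal curvatures of a hypersurface with unit normal $\nu$ are the eigenvalues of
$-d\nu$, and the mean curvature is their average. The hypersurface is isoparametric
if all of them are constant.

For a smooth positive function $f=f(\theta)$ on an interval, put
\begin{equation}\label{graph}
\phi(y,\theta)=\frac{(y\sinh f,\;e^{i\theta})}{\cosh f}\quad(y\in S^{n-1}),
\qquad r=\tanh f,\qquad W=\sqrt{1+f'^2}.
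\end{equation}
The map $(y,e^{i\theta},x)\mapsto(y\sinh x,e^{i\theta})/\cosh x$ is a diffeomorphism
of $S^{n-1}\times S^1\times(0,\infty)$ onto an open subset of $S^{n+1}$, and $\phi$
parametrizes the graph $x=f(\theta)$. Thus $\phi$ is an immersion, and if $f$ is
$2\pi$-periodic its image is an embedded copy of $S^{n-1}\times S^1$.

\begin{lem}\label{curvatures}
For a suitable unit normal, the principal curvatures of $\phi$ are
\[
\lambda=\frac{1}{W\sinh f}\quad(n-1\text{ times})\qquad\text{and}\qquad
\mu=-\frac{f''\cosh f}{W^3}-\frac{\sinh f}{W}.
\]
They satisfy
\begin{equation}\label{rodrigues}
r\lambda'=(\mu-\lambda)\,r'.
\end{equation}
\end{lem}

\begin{proof}
The vectors $\phi$, $E=(y,-e^{i\theta}\sinh f)/\cosh f$ and $T=(0,ie^{i\theta})$ are
orthonormal, and they are orthogonal to $(\xi,0)$ for every $\xi\perp y$. Since
$\phi_\theta=(f'E+T)/\cosh f$, a unit normal is $\nu=(f'T-E)/W$.

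The $\R^n$-components of $\phi$ and $\nu$ are $ry$ and $-r\lambda y$, and their
$\C$-components do not depend on $y$. Hence $d\nu=-\lambda\,d\phi$ on vectors tangent
to $S^{n-1}$. The orthogonal direction $\phi_\theta$ is then principal too, say
$\nu_\theta=-\mu\,\phi_\theta$. The $T$-component of this equality is
\[
\frac{f''}{W^3}+\frac{\tanh f}{W}=-\frac{\mu}{\cosh f},
\]
which gives $\mu$. Its $\R^n$-component is $(r\lambda)'=\mu r'$, which is
\eqref{rodrigues}.
\end{proof}

\section{Construction of the examples}\label{construction}

Fix $H>0$. By Lemma \ref{curvatures}, the condition $(n-1)\lambda+\mu=nH$ is the
equation
\begin{equation}\label{ode}
f''=F(f,f'),\qquad
F(x,p)=\frac{1+p^2}{\cosh x}\left(\frac{n-1}{\sinh x}-\sinh x-nH\sqrt{1+p^2}\right).
\end{equation}
The function $F$ is smooth on $(0,\infty)\times\R$ and even in $p$. For $a>0$, let
$f_a$ be the maximal solution with $f_a(0)=a$ and $f_a'(0)=0$.

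\subsection{The Clifford hypersurface and the round sphere}

The function
\[
h(x)=\frac1n\left(\frac{n-1}{\sinh x}-\sinh x\right)
\]
decreases strictly from $+\infty$ to $-\infty$, and $F(x,0)$ has the sign of
$h(x)-H$. Define $a_0$ by $h(a_0)=H$. Then $f_{a_0}$ is constant, and its graph is a
Clifford hypersurface. The last factor of $F$ vanishes at $(a_0,0)$, so
differentiation gives
\begin{equation}\label{omega}
F_p(a_0,0)=0,\qquad F_x(a_0,0)=-\omega^2,\qquad\text{where}\quad
\omega=\sqrt{1+\frac{n-1}{\sinh^2a_0}} .
\end{equation}

Next define $a_1$ by $\sinh a_1=1/H$, and let $\rho=\arccot H\in(0,\frac\pi2)$, so
that $\cosh a_1=1/\cos\rho$. Since $h(a_1)<H$, we have $a_0<a_1$. The solution
$f_{a_1}$ describes a round sphere of radius $\rho$:
\begin{equation}\label{sphere}
\cosh f_{a_1}(\theta)=\frac{\cos\theta}{\cos\rho},\qquad |\theta|<\rho .
\end{equation}
Indeed, the positive function $f$ defined by this formula has the right initial
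values, and
\[
W^2\sinh^2f=\cosh^2f+\big((\cosh f)'\big)^2-1=\frac{1}{\cos^2\rho}-1=\frac1{H^2}.
\]
So $\lambda=H$. Then \eqref{rodrigues} gives $\mu=H$ for $\theta\neq0$, and by
continuity for $\theta=0$. Observe that $f_{a_1}'<0$ on $(0,\rho)$ and that
$f_{a_1}(\theta)\to0$ as $\theta\to\pm\rho$.

\subsection{The solutions between them}

\begin{lem}\label{global}
For $a_0\le a<a_1$, the solution $f_a$ is defined on all of $\R$.
\end{lem}

\begin{proof}
By \eqref{rodrigues},
\[
\big(r^n(\lambda-H)\big)'=r^{n-1}r'\big((n-1)\lambda+\mu-nH\big)=0 .
\]
So $r^n(\lambda-H)$ is a constant $c$, and $c>0$ because $\lambda(0)=1/\sinh a>H$.
From $\lambda>H$ we get $f_a<a_1$. From $c<r^n\lambda\le r^2\lambda\le r/W$ we get
$\tanh f_a>c$ and $W<1/c$. Hence $(f_a,f_a')$ stays in a compact subset of
$(0,\infty)\times\R$.
\end{proof}

\subsection{The function $\tau$}

For $a\in[a_0,a_1]$, let $v_a$ be the solution, on the domain of $f_a$, of the linear
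problem
\begin{equation}\label{linear}
v''=F_x(f_a,f_a')\,v+F_p(f_a,f_a')\,v',\qquad v(0)=0,\quad v'(0)=1,
\end{equation}
and set
\[
\tau(a)=\sup\{\,t>0:\ v_a\text{ is defined and positive on }(0,t)\,\}\in(0,\infty].
\]
By Lemma \ref{global}, if $a<a_1$ and $\tau(a)$ is finite, then $\tau(a)$ is the first
positive zero of $v_a$.

Differentiating \eqref{ode} shows that $f_a'$ solves the same linear equation as
$v_a$, with initial values $0$ and $F(a,0)$. Therefore
\begin{equation}\label{proportional}
f_a'=F(a,0)\,v_a,\qquad\text{where } F(a,0)<0\text{ if }a>a_0 .
\end{equation}
By \eqref{omega}, $v_{a_0}=\omega^{-1}\sin\omega\theta$. By \eqref{sphere} and
\eqref{proportional}, $v_{a_1}$ has domain $(-\rho,\rho)$ and is positive on
$(0,\rho)$. Thus
\begin{equation}\label{ends}
\tau(a_0)=\frac{\pi}{\omega}\qquad\text{and}\qquad\tau(a_1)=\rho=\arccot H .
\end{equation}

\section{Embedded CMC hypersurfaces in $S^{n+1}$}\label{embedded}

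The following lemma is all that we need to know about necks.

\begin{lem}\label{neck}
For every $\delta\in(0,\frac12)$ there is an $\epsilon>0$ such that no solution of
\eqref{ode} satisfies $f<\epsilon$ throughout a closed interval of length $2\delta$.
\end{lem}

\begin{proof}
As $x\to0^+$, $F(x,p)\to+\infty$ uniformly for $|p|\le1$. Choose
$\epsilon\in(0,\delta^2)$ such that $F(x,p)>2$ whenever $0<x<\epsilon$ and $|p|\le1$.
Suppose, after translating $\theta$, that $f<\epsilon$ on $[-\delta,\delta]$. Then
$f(\theta)-\theta^2$ is positive at $0$ and negative at $\pm\delta$, so it has an
interior maximum. At that point $|f'|=2|\theta|<1$ and $F(f,f')=f''\le2$, a
contradiction.
\end{proof}

\begin{cor}\label{continuous}
The function $\tau:[a_0,a_1]\to(0,\infty]$ is continuous.
\end{cor}

\begin{proof}
Let $s\to a$ in $[a_0,a_1]$. We use continuous dependence on initial values for the
system formed by \eqref{ode} and \eqref{linear}: on each compact interval in the
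domain of $f_a$, we have $f_s\to f_a$ and $v_s\to v_a$ in $C^1$.

Let $0<t<\tau(a)$. For some $\eta\in(0,t)$ we have $v_a'>0$ on $[0,\eta]$ and $v_a>0$
on $[\eta,t]$. The same holds for $v_s$ when $s$ is near $a$, and $v_s(0)=0$, so
$\tau(s)\ge t$. Hence $\liminf\tau(s)\ge\tau(a)$.

It remains to prove $\limsup\tau(s)\le\tau(a)$ when $\tau(a)$ is finite. If $a<a_1$,
then $\tau(a)$ is a zero of $v_a$, and it is simple by uniqueness for the linear
equation. So for each $t$ slightly larger than $\tau(a)$ we have $v_a(t)<0$. For $s$
near $a$ it follows that $v_s(t)<0$, and so $\tau(s)<t$.

If $a=a_1$, take any $\delta\in(0,\frac12)$ and the $\epsilon$ of Lemma \ref{neck}.
By \eqref{sphere} there is a $t\in(0,\rho)$ with $f_{a_1}(t)<\epsilon$, and then
$f_s(t)<\epsilon$ for $s$ near $a_1$. By \eqref{proportional}, $f_s$ decreases on
$[0,\tau(s))$. Lemma \ref{neck} therefore forces
$\tau(s)\le t+2\delta<\tau(a_1)+2\delta$.
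\end{proof}

We can now prove the theorem.

\begin{thm}[Perdomo \cite{P}]\label{main}
Let $m,n\ge2$ be integers, and let $H$ lie strictly between $\cot\frac{\pi}{m}$ and
$b_{m,n}$, in either order. Then $S^{n+1}$ contains a compact, embedded, non
isoparametric hypersurface of constant mean curvature $H$ whose isometry group
contains $O(n)\times Z_m$. In particular, taking $m=2$, such a hypersurface exists
for every $H\in\big(0,\frac{2\sqrt{n-1}}{n\sqrt3}\big)$.
\end{thm}

\begin{proof}
Both bounds are nonnegative, so $H>0$. Define $x_m>0$ by
$\sinh^2x_m=\frac{n-1}{m^2-1}$. Then
\[
h(x_m)=\frac{(m^2-1)\sinh x_m-\sinh x_m}{n}=b_{m,n}.
\]
By \eqref{omega} and \eqref{ends}, $\tau(a_0)-\frac\pi m$ has the sign of $a_0-x_m$.
As $h$ is decreasing, this is the sign of $b_{m,n}-H$. By \eqref{ends},
$\tau(a_1)-\frac\pi m$ has the sign of $\cot\frac\pi m-H$. The hypothesis says that
these two signs are opposite. By Corollary \ref{continuous}, $\tau(a)=\frac\pi m$ for
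some $a\in(a_0,a_1)$.

Let $f=f_a$. It is defined on $\R$ by Lemma \ref{global}. By \eqref{proportional} it
decreases strictly on $[0,\frac\pi m]$, and $f'(0)=f'(\frac\pi m)=0$. Since $F$ is
even in $p$, uniqueness for \eqref{ode} gives
\[
f(-\theta)=f(\theta)=f\big(\tfrac{2\pi}{m}-\theta\big).
\]
So $f$ has period $\frac{2\pi}{m}$, and its graph \eqref{graph} is a compact embedded
hypersurface of constant mean curvature $H$. It is preserved by the isometries
$(u,z)\mapsto(Qu,e^{2\pi ij/m}z)$ of $\R^n\times\C$, where $Q\in O(n)$ and $j\in Z_m$,
and this action on it is faithful. Finally, it is not isoparametric, because the
continuous principal curvature $\lambda$ satisfies
\[
\lambda(0)=\frac1{\sinh f(0)}<\frac1{\sinh f(\pi/m)}=\lambda\big(\tfrac\pi m\big).
\qedhere
\]
\end{proof}

For completeness we deduce the statement about surfaces.

\begin{cor}[\cite{R,P}]
Every real $H\ne0,\pm\frac1{\sqrt3}$ is the mean curvature of a non isoparametric
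embedded CMC torus in $S^3$.
\end{cor}

\begin{proof}
Reversing the normal, we may assume $H>0$. The case $m=2$ covers
$(0,\frac1{\sqrt3})$. For $m\ge3$ we have
\[
b_{m,2}>\frac m2-\frac1m>\cot\frac{\pi}{m+1}.
\]
The second inequality reads $\frac76>1$ for $m=3$, and for $m\ge4$ it follows from
$\frac m2-\frac1m>\frac{m+1}{3}>\frac{m+1}{\pi}$. So consecutive intervals
$(\cot\frac\pi m,b_{m,2})$ with $m\ge3$ overlap, and together they cover
$(\frac1{\sqrt3},\infty)$.
\end{proof}

\section{Higher order mean curvatures}

This section is not used above. Let $H_k$ denote the $k$-th elementary symmetric
function of the principal curvatures divided by $\binom nk$.

\begin{thm}[Wei and Wen \cite{WW}]
Let $2\le k\le n-1$ and $m\ge2$. Every number strictly between
\[
\cot^k\frac\pi m\qquad\text{and}\qquad
\frac{m^2-2}{n}\left(\frac{m^2+k-2}{n-k}\right)^{\frac{k-2}{2}}
\]
is the constant value of $H_k$ on a compact, embedded, non isoparametric hypersurface
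of $S^{n+1}$ invariant under $O(n)\times Z_m$.
\end{thm}

\begin{proof}
Write the number as $H^k$ with $H>0$. We list the changes to Sections
\ref{construction} and \ref{embedded}. The condition is
$(n-k)\lambda^k+k\lambda^{k-1}\mu=nH^k$, that is, $f''=F(f,f')$ with
\[
F(x,p)=\frac{1+p^2}{k\cosh x}
\left(\frac{n-k}{\sinh x}-k\sinh x-nH^k(1+p^2)^{k/2}\sinh^{k-1}x\right).
\]
This $F$ is even in $p$ and tends to $+\infty$ as $x\to0^+$, uniformly for $|p|\le1$,
so Lemma \ref{neck} holds. The sphere \eqref{sphere}, on which $\lambda=\mu=H$, is
still a solution. Lemma \ref{global} holds because \eqref{rodrigues} makes
$c=r^n(\lambda^k-H^k)$ constant, and $r^n\lambda^k\le r^{n-k}/W^k\le r/W$.

With $\sigma=1/\sinh x$, we now have
\[
F(x,0)=\frac{n\,\sigma^{1-k}}{k\cosh x}\big(h(x)-H^k\big),\qquad
h(x)=\frac{\sigma^{k-2}\big((n-k)\sigma^2-k\big)}{n}.
\]
As $x$ increases, $h$ decreases strictly from $+\infty$ to $0$ and is negative
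afterwards. So there is a unique $a_0$ with $h(a_0)=H^k$, and $h(x)-H^k$ has the sign
of $a_0-x$. Again $a_0<a_1$, since $h(a_1)<H^k$. Differentiation gives
$F_x(a_0,0)=-\omega^2$, where
\[
\omega^2=\frac{n-k}{\sinh^2a_0}-k+2 ,
\]
which is positive because $h(a_0)>0$. Hence \eqref{proportional}, \eqref{ends} and
Corollary \ref{continuous} hold with the same proofs.

Finally define $x_m$ by $\sinh^2x_m=\frac{n-k}{m^2+k-2}$, so that $h(x_m)$ is the
second bound in the statement. Then $\tau(a_0)-\frac\pi m$ has the sign of
$h(x_m)-H^k$, and $\tau(a_1)-\frac\pi m$ has the sign of $\cot^k\frac\pi m-H^k$. These
signs are opposite, and the proof ends as that of Theorem \ref{main}.
\end{proof}

\end{document}
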